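\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Roman{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}

\begin{document}

\title{On the number of nodes in a deformation of a multiple point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a general hypersurface of degree $d$ in $\PP^n$ with an $m$-fold point is a limit of hypersurfaces with $\delta$ nodes if and only if $\delta\le\binom{m+n-1}{n}-n-1$. This holds for all $n\ge3$ and $d\ge m\ge3$, apart from the known exception of triple points on surfaces. The same number is the optimal lower bound for arbitrary points of multiplicity $m$.
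\end{abstract}

\section*{Introduction}

In this paper we determine how many nodes can come together in a general multiple point of a complex projective hypersurface. For plane curves the answer is classical: an ordinary $m$-fold point absorbs $\binom m2$ nodes. The problem was posed for surfaces by Ciliberto and Galati \cite[Problem 1.1]{CG} and was taken up in arbitrary dimension by Kloosterman \cite{Kl}. To state it, let $V^n_{d,\delta}$ be the Severi variety of degree $d$ hypersurfaces in $\PP^n$ with $\delta$ nodes and no other singularities, and let $T^n_{d,m}$ be the irreducible variety of degree $d$ hypersurfaces with a point of multiplicity at least $m$. For $X\in T^n_{d,m}$ one asks for the largest integer $\delta=\delta_X$ such that $X$ lies in the closure of $V^n_{d,\delta}$.

\medskip

The number
$$
\sigma(n,m)=\binom{m+n-1}{n}-n-1
$$
has a long history in this subject. Severi \cite{Severi} proposed $\sigma(3,m)$ as an upper bound for the number of nodes on a surface of degree $m$. It is not one: for instance, $\sigma(3,6)=52$, while Barth's sextic \cite{Barth} has $65$ nodes. Ciliberto and Galati expected Severi's number to be the value of $\delta_X$ for a general surface with an $m$-fold point, $m\ge4$. They proved the inequality $\delta_X\ge\sigma(3,m)$ for $m=4,5$ and the inequality $\delta_X\ge\binom{m-1}{2}$ in general. They also showed that an ordinary triple point is a limit of four nodes and no more, although $\sigma(3,3)=6$ \cite[Corollary 3.6]{CG}. Kloosterman \cite{Kl} obtained the lower bound $\lfloor\frac{m+n}{n+1}\rfloor^n$ for all $n\ge3$, together with an upper bound coming from the semicontinuity of the spectrum. For surfaces he placed $\delta_X$ between roughly $\frac1{27}m^3$ and $\frac{23}{48}m^3$.

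\medskip

Our approach is to shrink a singular hypersurface of degree $m$ into the multiple point. The nodes that survive this process are those that impose independent conditions in degree $m-1$ (Proposition \ref{lower}; for surfaces this is \cite[Theorem 3.3]{CG}). Earlier constructions start from hypersurfaces on which all of the nodes are independent. We start instead from hypersurfaces of the type introduced by Chmutov \cite{Chmutov}, which usually have far too many nodes. We show that the forms of degree $m-1$ through these nodes make up a space of dimension at most $n+1$, and we keep a maximal independent subset. Here is the main result:

\begin{maintheorem}\label{Theorem1}
Let $n\ge3$, $d\ge m\ge3$ and $(n,m)\ne(3,3)$.
\begin{enumerate}
\item Let $X\subset\PP^n$ be any hypersurface of degree $d$ with a point $p$ of multiplicity at least $m$. For every $1\le\delta\le\sigma(n,m)$, it is a limit of hypersurfaces in $V^n_{d,\delta}$ whose nodes all tend to $p$.
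\item A general $X\in T^n_{d,m}$ does not lie in the closure of $V^n_{d,\delta}$ for any $\delta>\sigma(n,m)$.
\end{enumerate}
In particular, $\delta_X=\sigma(n,m)$ for a general $X\in T^n_{d,m}$.
\end{maintheorem}

It is classically known that a general plane quartic is a section of a Kummer surface, and that a general cubic surface is a section of the Segre cubic threefold. These have $\sigma(3,4)=16$ and $\sigma(4,3)=10$ nodes respectively. Our second theorem extends both facts to all degrees and dimensions. The case $n=3$ answers a question from \cite[Remarks 2.7 and 3.9]{CG}.

\begin{maintheorem}\label{Theorem2}
Let $n,m\ge3$, $(n,m)\ne(3,3)$ and $\delta\ge1$. A general hypersurface of degree $m$ in $\PP^{n-1}$ is a hyperplane section of a member of $V^n_{m,\delta}$ if and only if $\delta\le\sigma(n,m)$.
\end{maintheorem}

\noindent
\textbf{Outline of the paper.}
Section \ref{sect_prelim} contains the upper bound and reduces both theorems to the existence of what we call an extremal polynomial. In Section \ref{sect_fold} we study a polynomial in two variables which serves as a building block. Extremal polynomials are constructed in Section \ref{sect_even} for even $n$, in Section \ref{sect_odd} for odd $n\ge5$, and in Section \ref{sect_surf} for $n=3$. The proofs of the theorems are assembled at the end of Section \ref{sect_surf}. The appendices contain a separate computation for $(n,m)=(3,7)$ and a table of values.

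\medskip

\noindent
\textbf{Conventions.}
The ground field is $\C$. The word \textit{general} refers to a dense Zariski open subset. A \textit{node} of a polynomial $F$ is a nondegenerate critical point of $F$ at which $F$ vanishes. We will use without mention that the Zariski closure of a constructible set coincides with its Euclidean closure.

\section{Preliminaries}\label{sect_prelim}

\subsection{Notation}

Let $P_k$ be the space of polynomials of degree at most $k$ on the affine space under consideration. On $\C^n$ we have
$$
\sigma(n,m)=\dim P_{m-1}-(n+1).
$$
For a finite set $\Sigma$, we write $I_k(\Sigma)$ for the kernel of the evaluation map $P_k\to\C^\Sigma$. We say that $\Sigma$ is \textit{$k$-independent} if this map is surjective.

\medskip

In this section we fix $d\ge m\ge3$. Homogenizing a nonzero $F\in P_d$ in degree $d$ gives a hypersurface $X_F\subset\PP^n$. Let $M\subset P_d$ be the space of polynomials vanishing to order at least $m$ at the origin, and let $\pi:P_d\to M$ be the projection with kernel $P_{m-1}$.

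\begin{lemma}\label{points}
Let $\Sigma\subset\C^n$ be a finite set.
\begin{itemize}
\item[a)] If $P_d=P_{m-1}+I_d(\Sigma)$, then $\Sigma$ is $(m-1)$-independent.
\item[b)] If $\Sigma$ is $(m-1)$-independent and $q\in\PP^n\setminus\Sigma$, then some form of degree $d$ vanishes on $\Sigma$ but not at $q$.
\end{itemize}
\end{lemma}

\begin{proof}
In a), the spaces $P_{m-1}$ and $P_m$ have the same image in $\C^\Sigma$. This image contains $1$ and is stable under multiplication by the coordinates, so it is all of $\C^\Sigma$.

\smallskip

In b), for each $p\in\Sigma$ choose a form $e_p$ of degree $m-1$ which vanishes on $\Sigma\setminus\{p\}$ but not at $p$. If $e_p(q)\ne0$ for some $p$, multiply $e_p$ by a power of a linear form that vanishes at $p$ but not at $q$. Otherwise, take any form of degree $m-1$ that is nonzero at $q$ and subtract a combination of the $e_p$ to make it vanish on $\Sigma$. Then multiply by a power of a linear form that is nonzero at $q$.
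\end{proof}

\subsection{Deformations}

Suppose that $F_t$ is a holomorphic family of forms and that $q(t)$ is a singular point of $\{F_t=0\}$ depending holomorphically on $t$. Differentiating the identity $F_t(q(t))=0$, we obtain
\begin{equation}\label{tangent}
\frac{\partial F_t}{\partial t}(q(t))=0.
\end{equation}

The next proposition extends \cite[Theorem 3.3]{CG} to all dimensions. The rescaling in its proof is the degeneration to the cone over a hyperplane section used by Bruce \cite{Bruce} and Varchenko \cite{Varchenko}.

\begin{proposition}\label{lower}
Suppose that some $F\in P_m$ has an $(m-1)$-independent set of $\delta\ge1$ nodes (it may have other singularities as well). Then:
\begin{itemize}
\item[a)] for every nonzero $f\in M$, the hypersurface $X_f$ is a limit of members of $V^n_{d,\delta}$ whose nodes tend to the origin;
\item[b)] a general hypersurface of degree $m$ in $\PP^{n-1}$ is a hyperplane section of a member of $V^n_{m,\delta}$.
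\end{itemize}
\end{proposition}

\begin{proof}
Let $p_1,\ldots,p_\delta$ be the given nodes. Each $F'$ in a small ball around $F$ in $P_d$ has a unique critical point $p_i(F')$ near $p_i$. This point is nondegenerate and depends holomorphically on $F'$, and the set $\Sigma(F')=\{p_i(F')\}$ remains $(m-1)$-independent. The differential of the function $c_i(F')=F'(p_i(F'))$ is the evaluation at $p_i(F')$. Hence $W=\{c_1=\ldots=c_\delta=0\}$ is a submanifold of the ball with tangent spaces $I_d(\Sigma(F'))$. Since $P_d=P_{m-1}+I_d(\Sigma(F'))$, the map $\pi:W\to M$ is a submersion.

\smallskip

We claim that $X_{F'}\in V^n_{d,\delta}$ for all $F'$ in a dense subset of $W$. The pairs $(F',q)$ such that $q$ is a singular point of $X_{F'}$ outside $\Sigma(F')$ form an analytic subset of $W\times\PP^n$. If its image contained an open subset of $W$, then by Sard's theorem it would have a local holomorphic section $q(F')$. By \eqref{tangent}, every form of degree $d$ vanishing on $\Sigma(F')$ would vanish at $q(F')$. This contradicts Lemma \ref{points} b) and proves the claim.

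\smallskip

Take $d=m$. The leading forms of the polynomials $F'$ with $X_{F'}\in V^n_{m,\delta}$ make up a constructible subset of $M$. By the claim, it is dense in the open set $\pi(W)$, which gives b).

\smallskip

For a), let $Y\subset P_d\times(\C^n)^\delta$ be the closure of the set of tuples $(F',q_1,\ldots,q_\delta)$ such that $X_{F'}\in V^n_{d,\delta}$ and $q_1,\ldots,q_\delta$ are its nodes. This is an algebraic subset. By the claim, it contains $(F',p_1(F'),\ldots,p_\delta(F'))$ for all $F'\in W$. We have to show that $(f,0,\ldots,0)\in Y$ for all $f\in M$, and it suffices to do so for $f$ in a nonempty Euclidean open set.

\smallskip

Let $U\subset\pi(W)$ be a neighbourhood of the homogeneous polynomial $\pi(F)$ which is a product of balls, one in each degree $m,\ldots,d$, centered at the components of $\pi(F)$. If $f=f_m+\ldots+f_d\in U$ and $0<\varepsilon\le1$, then
$$
\varepsilon^{-m}f(\varepsilon x)=f_m+\varepsilon f_{m+1}+\ldots+\varepsilon^{d-m}f_d\in U.
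$$
Thus there is $g_\varepsilon\in P_{m-1}$ such that $F_\varepsilon=\varepsilon^{-m}f(\varepsilon x)+g_\varepsilon$ lies in $W$. The $g_\varepsilon$ are bounded because $W$ is. The polynomial
$$
\varepsilon^mF_\varepsilon(x/\varepsilon)=f+\varepsilon^mg_\varepsilon(x/\varepsilon)
$$
together with the points $\varepsilon p_i(F_\varepsilon)$ defines a point of $Y$, which tends to $(f,0,\ldots,0)$ as $\varepsilon\to0$.
\end{proof}

\begin{definition}\label{extremal}
A polynomial $F\in P_m$ in $n$ variables is \textit{extremal} if it has a finite set of nodes $\Sigma$ with $\dim I_{m-1}(\Sigma)\le n+1$.
\end{definition}

\begin{remark}\label{subset}
If $F$ is extremal, then the map $P_{m-1}\to\C^\Sigma$ has rank at least $\sigma(n,m)$. Therefore $\Sigma$ contains an $(m-1)$-independent subset of any size $\delta\le\sigma(n,m)$, and Proposition \ref{lower} applies to it.
\end{remark}

\subsection{The upper bound}

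The dimension count below appears in \cite{CG} for the components of $V^3_{d,\delta}$ whose nodes impose independent conditions in degree $d$. The additional point is that a component whose closure contains $T^n_{d,m}$ has this property automatically.

\begin{proposition}\label{upper}
If $T^n_{d,m}$ is contained in the closure of $V^n_{d,\delta}$, then $\delta\le\sigma(n,m)$.
\end{proposition}

\begin{proof}
Let $T\subset P_d$ be the affine cone over $T^n_{d,m}$. It is irreducible, so it lies in the closure of the cone $V$ over one irreducible component of $V^n_{d,\delta}$, which we take with the reduced structure. Since $M\subset T$, the map $\pi:V\to M$ is dominant. At a general $F\in V$, the variety $V$ is smooth and $\pi|_V$ is a submersion. Moreover, the set $\Sigma$ of nodes of $X_F$ lies in $\C^n$, because $V$ is invariant under $GL_{n+1}$. The nodes move holomorphically, so the tangent space of $V$ at $F$ is contained in $I_d(\Sigma)$ by \eqref{tangent}. It follows that $P_d=P_{m-1}+I_d(\Sigma)$. By Lemma \ref{points} a), $I_d(\Sigma)$ has codimension $\delta$ in $P_d$. Thus $\operatorname{codim}V\ge\delta$.

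\smallskip

The map $M\times\C^n\to T$, $(f,a)\mapsto f(x-a)$, has a single point in its fibre over $x_1^m+\ldots+x_n^m$. Hence $\operatorname{codim}T\le\dim P_{m-1}-n=\sigma(n,m)+1$. Finally, $T$ is a proper closed subset of $\overline V$, since $m\ge3$. We conclude that $\delta\le\operatorname{codim}V\le\sigma(n,m)$.
\end{proof}

\section{The folding polynomial}\label{sect_fold}

Throughout this section we work on $\C^2$ with coordinates $u,v$. The goal is to prove the following statement.

\begin{proposition}\label{block}
For every $m\ge3$ there are a polynomial $G\in P_m$, a set $A$ of nodes of $G$ and a set $B$ of nodes of $G+1$ with the following properties:
\begin{itemize}
\item[a)] the evaluation map $P_{m-2}\to\C^A$ is bijective;
\item[b)] $\dim I_{m-1}(A\cup B)=2$;
\item[c)] every nonzero polynomial vanishing on $B$ has degree greater than $\frac{2m}{3}-2$;
\item[d)] if $m\ge6$ and $w\in I_{m-1}(A)$ agrees on $B$ with an element of $P_1$, then $w$ is constant on $B$.
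\end{itemize}
\end{proposition}

For $m=3$ we take $G=-27uv(1-u-v)$. We let $A$ be the set of vertices of the triangle $\{G=0\}$ and put $B=\{(\frac13,\frac13)\}$. Properties a), b) and c) are then immediate. From now on we assume that $m\ge4$.

\subsection{The construction}

Put $\tau=e^{2\pi i/m}$ if $3\mid m$, and $\tau=1$ otherwise. Let $\TT=\{t_1t_2t_3=\tau\}\subset\C^3$. We identify $\C^2$ with $\TT/S_3$ by means of
$$
u=t_1+t_2+t_3,\qquad v=t_1t_2+t_1t_3+t_2t_3.
$$
For $\zeta^m=-1$, the function $\ell_\zeta=\prod_i(t_i-\zeta)=\tau-\zeta v+\zeta^2u-\zeta^3$ lies in $P_1$. Define
\begin{equation}\label{G}
G=\prod_{\zeta^m=-1}\ell_\zeta=\prod_{i=1}^3(1+t_i^m)=2+\sum_{i=1}^3(t_i^m+t_i^{-m}).
\end{equation}

\begin{remark}
For $\tau=1$ this is the folding polynomial of type $A_2$ used by Chmutov \cite{Chmutov}. It is studied as a line arrangement in \cite{BLvS}, and a variant for $3\mid m$ appears in \cite{Escudero}. Polynomials vanishing at the nodes of the related Chebyshev hypersurfaces were studied by Dimca and Sticlaru \cite{DS}.
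\end{remark}

Two of the lines $\ell_\zeta=0$ and $\ell_{\zeta'}=0$ meet in exactly one point, namely $\{\zeta,\zeta',\tau/\zeta\zeta'\}$. No third line passes through it, because $(\tau/\zeta\zeta')^m=1$. Let $A$ be the set of these $\binom m2$ nodes of $G$.

\begin{claim}\label{claimA}
Property a) holds, and the polynomials $G/\ell_\zeta$ form a basis of $I_{m-1}(A)$.
\end{claim}

\begin{proof}
An element of $I_{m-2}(A)$ has $m-1$ zeros on each of the $m$ lines, so it is divisible by $G$ and must vanish. As $\dim P_{m-2}=\binom m2$, we get a). Consequently, $\dim I_{m-1}(A)=m$. The $m$ polynomials $G/\ell_\zeta$ lie in this space, and restricting them to the lines shows that they are independent.
\end{proof}

For a cube root of unity $\omega$, let $\TT_\omega\subset\TT$ be the nonempty finite set given by $t_1^m=t_2^m=t_3^m=\omega$. Let $B_\omega\subset\C^2$ be the image of the points of $\TT_\omega$ with pairwise distinct coordinates. Near such a point the map $\TT\to\C^2$ is a local isomorphism. Writing $t_i^m=\omega e^{\theta_i}$ with $\theta_1+\theta_2+\theta_3=0$, we get from \eqref{G}
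$$
G=2+(\omega+\omega^{-1})\Big(3+\frac12\sum\theta_i^2\Big)+O(|\theta|^3).
$$
Thus $B_1$ consists of nodes of $G-8$, and for primitive $\omega$ the set $B_\omega$ consists of nodes of $G+1$. We let $B$ be the union of the sets $B_\omega$ over the two primitive cube roots of unity.

\subsection{Restriction to $B$}

For a function $R$ of one variable, denote its second divided difference by
$$
[R]=\sum_{i=1}^3\frac{R(t_i)}{\prod_{j\ne i}(t_i-t_j)}.
$$
On $\TT$ we have
\begin{equation}\label{dd}
[1]=[t]=0,\quad[t^2]=1,\quad[t^3]=u,\quad[t^{-1}]=\frac1\tau,\quad[t^{-2}]=\frac v{\tau^2},\quad\Big[\frac1{t-\zeta}\Big]=\frac1{\ell_\zeta}.
\end{equation}
To $w=\sum c_\zeta G/\ell_\zeta\in I_{m-1}(A)$ we attach the polynomial $Q(t)=(t^m+1)\sum c_\zeta/(t-\zeta)$. This identifies $I_{m-1}(A)$ with the space of polynomials in $t$ of degree at most $m-1$. Since $G=(1+\omega)^3$ on $B_\omega$, the last formula in \eqref{dd} gives
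\begin{equation}\label{restriction}
w=(1+\omega)^2\,[Q]\quad\text{on }B_\omega.
\end{equation}
Notice that $(1+\omega)^2=\omega$ when $\omega$ is primitive.

\medskip

The condition $[R]=0$ says that three points of the graph of $R$ are collinear. The next lemma is a rigidity property of the resulting pattern of collinear triples, which is the pattern of Sylvester's orchard configuration.

\begin{lemma}\label{orchard}
Let $\omega$ be a primitive cube root of unity and let $R(t)$ be a polynomial of degree at most $m-1$. Then $[R]=0$ on $B_\omega$ if and only if $R$ is a linear combination of $1$, $t$ and $t^2-\tau\omega^{-1}t^{m-1}$.
\end{lemma}

\begin{proof}
If $t^m=\omega$, then $t^{-1}=\omega^{-1}t^{m-1}$. So the three listed polynomials are solutions by \eqref{dd}, and they are independent because $m\ge4$. It remains to find three roots of $t^m=\omega$ such that a solution vanishing at them vanishes at all of the roots.

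\smallskip

Write the roots as $\eta\xi^j$, $j\in\Z/m\Z$, where $\xi$ is a primitive $m$-th root of unity. Three of them have product $\tau$ exactly when their indices add up to a certain residue $c$. Changing $\eta$ shifts $c$ by a multiple of $3$, and inverting $\xi$ changes its sign. Thus we may assume that $c=0$ or $c=1$. Let $S$ be the set of indices at which a solution $R$ vanishes, and suppose that $0,1,2\in S$. If three distinct indices add up to $c$ and two of them lie in $S$, then so does the third. In the triples used below, the third index is either distinct from the first two or equal to the second, so it lies in $S$ in both cases.

\smallskip

Let $c=0$. The triples $(0,j,-j)$, $j\ne0$, show that $S=-S$. If $j\in S$ and $2\le j\le m-3$, the triple $(1,j,-1-j)$ gives $-1-j\in S$, and so $j+1\in S$. As also $-1\in S$, we get $S=\Z/m\Z$.

\smallskip

Let $c=1$. If $j\in S$ and $2\le j\le m-2$, the triple $(1,j,-j)$ gives $-j\in S$, and then the triple $(0,-j,j+1)$ gives $j+1\in S$. Again $S=\Z/m\Z$.
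\end{proof}

\begin{claim}
Properties b) and d) hold.
\end{claim}

\begin{proof}
By \eqref{restriction} and Lemma \ref{orchard}, $w$ vanishes on $B$ if and only if $Q$ lies in the span of $1$, $t$ and $t^2-\tau\omega^{-1}t^{m-1}$ for both primitive $\omega$. The two spans intersect in the span of $1$ and $t$, which proves b).

\smallskip

Now let $m\ge6$ and $Q=\sum a_jt^j$, and suppose that $w=\alpha+\beta u+\gamma v$ on $B$. By \eqref{dd} and \eqref{restriction}, Lemma \ref{orchard} applies to
$$
R=\omega Q-\alpha t^2-\beta t^3-\gamma\tau^2\omega^{-1}t^{m-2}.
$$
The exponents $0,1,2,3,m-2,m-1$ are distinct, so $\omega a_3=\beta$ and $\omega^2a_{m-2}=\gamma\tau^2$. These equations hold for both primitive $\omega$, which forces $\beta=\gamma=0$.
\end{proof}

\subsection{Curves through $B$}

The monomials $t^\lambda$, where $\lambda$ runs over representatives of $\Z^3/\Z(1,1,1)$, form a basis of the space of regular functions on $\TT$. We call $\max_i\lambda_i-\min_i\lambda_i$ the \textit{width} of $\lambda$. It is subadditive. The following claim completes the proof of Proposition \ref{block}.

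\begin{claim}\label{claimC}
Property c) holds.
\end{claim}

\begin{proof}
Suppose that $0\ne\varphi\in I_k(B)$ and $k+2\le\frac{2m}3$. The function $\Phi=\varphi\cdot\prod_{i<j}(t_i-t_j)$ on $\TT$ is antisymmetric, involves only exponents of width at most $k+2$, and vanishes on $\TT_\omega$ for both primitive $\omega$. The group
$$
H=\{(\xi_1,\xi_2,\xi_3):\ \xi_i^m=1,\ \xi_1\xi_2\xi_3=1\}
$$
acts on $\TT$ and preserves each $\TT_\omega$. Hence every $H$-eigencomponent of $\Phi$ vanishes on these two sets. A nonzero component has the form
$$
t^\lambda\sum_\kappa c_\kappa t^{m\kappa},\qquad\kappa\in\Z^3/\Z(1,1,1),\quad c_\kappa\ne0.
$$
Let $|\kappa|\in\{0,1,2\}$ be the sum of the entries of $\kappa$ modulo $3$. The vanishing means that $\sum c_\kappa\omega^{|\kappa|}=0$ for both primitive $\omega$.

\smallskip

If $\kappa\ne\kappa'$ both occur, then $m(\kappa-\kappa')$ has width at most $2(k+2)<2m$. So $\kappa-\kappa'$ has width one, that is, it is equal to $\pm e_i$ for a standard basis vector $e_i$. In particular, $|\kappa|\ne|\kappa'|$. It follows that there are exactly three terms $\kappa_0,\kappa_1,\kappa_2$ with $|\kappa_j|=j$, and that their coefficients are equal. The differences $\kappa_1-\kappa_0$, $\kappa_2-\kappa_1$ and $\kappa_0-\kappa_2$ are standard basis vectors whose sum is zero modulo $(1,1,1)$, so they are $e_1,e_2,e_3$ in some order. After permuting the coordinates and renaming $\lambda$, the component is a multiple of
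\begin{equation}\label{component}
t^\lambda\,(1+t_1^m+t_1^mt_2^m).
\end{equation}
The three exponents have widths at least $\lambda_3-\lambda_1$, $\lambda_1+m-\lambda_2$ and $\lambda_2+m-\lambda_3$ respectively. These numbers add up to $2m$ and none of them exceeds $\frac{2m}3$, so all are equal to $\frac{2m}3$. Thus $m=3l$, and we may take $\lambda=(0,l,2l)$. The first two terms of \eqref{component} are then $t^{(0,l,2l)}$ and $\tau^l\,t^{(2l,0,l)}$. Since $\Phi$ is invariant under cyclic permutations, we get $\tau^l=1$, contrary to the choice of $\tau$.
\end{proof}

\section{An even number of variables}\label{sect_even}

Let $m\ge3$, and let $G$, $A$ and $B$ be as in Proposition \ref{block}. We write points of $\C^{2r}$ as $x=(x_1,\ldots,x_r)$ with $x_j\in\C^2$.

\begin{claim}\label{product}
The space $I_{m-1}(A^r)$ consists of the sums $w_1(x_1)+\ldots+w_r(x_r)$ with $w_j\in I_{m-1}(A)$, and $I_{m-2}(A^r)=0$.
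\end{claim}

\begin{proof}
By Proposition \ref{block} a), a polynomial of degree at most $m-2$ in each $x_j$ that vanishes on $A^r$ is zero. This gives the second assertion. In a polynomial of total degree at most $m-1$, the monomials of degree $m-1$ in $x_j$ involve no other variables. On $\C^2$ we have $P_{m-1}=P_{m-2}\oplus I_{m-1}(A)$, so these monomials can be removed by subtracting a suitable $w_j(x_j)$. The first assertion follows.
\end{proof}

\begin{proposition}\label{even}
For $r\ge2$, the polynomial $F=G(x_1)+\ldots+G(x_{r-1})-G(x_r)$ is extremal.
\end{proposition}

\begin{proof}
Let $\Sigma$ consist of $A^r$ and of all points such that $x_j,x_r\in B$ for one index $j<r$, while the remaining coordinates lie in $A$. These are nodes of $F$. By Claim \ref{product}, an element of $I_{m-1}(\Sigma)$ is a sum $\sum w_j(x_j)$ with $w_j\in I_{m-1}(A)$ and
$$
w_j(p)+w_r(p')=0\qquad\text{for all }j<r\text{ and }p,p'\in B.
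$$
So $w_r$ takes a constant value $c$ on $B$, and every other $w_j$ takes the value $-c$ there. By Proposition \ref{block} b), the solutions with $c=0$ form a space of dimension $2r$. Therefore $\dim I_{m-1}(\Sigma)\le2r+1$.
\end{proof}

\begin{example}
For $m=3$ and $r=2$ the set $\Sigma$ has $9+1=10$ points, and $F$ is an equation of the Segre cubic.
\end{example}

\section{An odd number of variables}\label{sect_odd}

\subsection{Adding one variable}

Let $z$ be an additional coordinate. We first record what happens on a single level.

\begin{claim}\label{division}
Let $Z\subset\C$ be a nonempty finite set with $|Z|\le m-1$, and let $q(z)$ be the monic polynomial with simple roots at the points of $Z$. Every $\varphi\in I_{m-1}(A^r\times Z)$ can be written as
$$
\varphi=w(x)+q(z)\psi(x,z),\qquad w\in I_{m-1}(A^r),\quad\deg\psi\le m-1-|Z|.
$$
\end{claim}

\begin{proof}
Divide $\varphi$ by $q(z)$. The remainder has total degree at most $m-1$ and degree less than $|Z|$ in $z$. It vanishes on $A^r\times Z$, so its coefficient of $z^i$ lies in $I_{m-1-i}(A^r)$. For $i\ge1$ this space is zero by Claim \ref{product}.
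\end{proof}

Let $h=\frac12(1+\mathrm T_m)$, where $\mathrm T_m$ is the Chebyshev polynomial of degree $m$. Its $m-1$ critical points are real and nondegenerate. They form a set $Z_0$ of $\lfloor\frac m2\rfloor$ local minima with $h=0$ and a set $Z_1$ of
$$
b=\Big\lfloor\frac{m-1}2\Big\rfloor
$$
local maxima with $h=1$. Let $\Gamma\subset\C^{2r}$ be the set of points with one coordinate $x_j$ in $B$ and all other coordinates in $A$. The set $\Sigma=(A^r\times Z_0)\cup(\Gamma\times Z_1)$ consists of nodes of
\begin{equation}\label{oddF}
F=G(x_1)+\ldots+G(x_r)+h(z).
\end{equation}

\begin{lemma}\label{suspension}
Let $r\ge1$. The polynomial \eqref{oddF} is extremal provided that
\begin{itemize}
\item[(i)] every $w\in I_{m-1}(A^r)$ that agrees on $\Gamma$ with an element of $P_1$ is constant on $\Gamma$;
\item[(ii)] $I_b(\Gamma)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $q_0$ and $q_1$ be the monic polynomials with roots $Z_0$ and $Z_1$. By Claim \ref{division}, each $\varphi\in I_{m-1}(\Sigma)$ has the form $w+q_0\psi$ with $\deg\psi\le b$. The coefficient of $z^b$ in $\psi$ is a constant. It is enough to show that the $\varphi$ for which this constant vanishes form a space of dimension at most $2r+1$.

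\smallskip

Let $L(z)$ be the polynomial of degree at most $b-1$ that agrees with $1/q_0$ on $Z_1$. For such $\varphi$, vanishing on $\Gamma\times Z_1$ means that
\begin{equation}\label{psi}
\psi(p,z)=-w(p)L(z)\qquad\text{for all }p\in\Gamma.
\end{equation}
The coefficient of $z^{b-1}$ in $L$ is $\sum_{z\in Z_1}1/(q_0q_1)'(z)$. It is negative, since $q_0q_1$ is a positive multiple of $h'$ and $h''<0$ on $Z_1$. The coefficient of $z^{b-1}$ in $\psi$ has degree at most one in $x$. Hence $w$ agrees on $\Gamma$ with an element of $P_1$, and it is constant on $\Gamma$ by (i). In the notation of Claim \ref{product}, all of the $w_j$ take one and the same constant value on $B$. By Proposition \ref{block} b), such $w$ form a space of dimension at most $2r+1$.

\smallskip

Finally, $\varphi$ is determined by $w$. Indeed, if $w=0$, then by \eqref{psi} the coefficient of each power of $z$ in $\psi$ lies in $I_b(\Gamma)$, so $\psi=0$ by (ii).
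\end{proof}

\subsection{At least five variables}

\begin{proposition}\label{odd}
For $r\ge2$, the polynomial \eqref{oddF} is extremal.
\end{proposition}

\begin{proof}
We check the conditions of Lemma \ref{suspension}. Let $\Gamma_j\subset\Gamma$ be the subset where $x_j\in B$. Suppose that $w=\sum w_j(x_j)$ agrees on $\Gamma$ with $\ell\in P_1$. Given $i$, choose $j\ne i$. On $\Gamma_j$ we have $w=w_j(x_j)$, which does not depend on $x_i\in A$. The set $A$ is not contained in a line, so $\ell$ does not involve $x_i$. Thus $\ell$ is constant, and (i) holds.

\smallskip

For (ii), let $\alpha$ be the least degree of a nonzero polynomial on $\C^2$ vanishing on $B$. Choose a basis of $P_{m-2}$ on $\C^2$ that contains a basis of each $P_k$, $k\le m-2$, and a basis of $I_{m-2}(B)$. The leading forms of its elements are linearly independent. Since $b\le m-2$, any $\psi\in I_b(\Gamma)$ is a linear combination of products $f_1(x_1)\cdots f_r(x_r)$ of basis elements, and $\deg\psi$ is the largest degree of a product that occurs. By Proposition \ref{block} a), vanishing on $\Gamma_j$ means that $f_j\in I_{m-2}(B)$ in every product that occurs. This holds for all $j$, so $\psi\ne0$ implies $b\ge r\alpha\ge2\alpha$.

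\smallskip

On the other hand, $\alpha>\frac{2m}3-2$ by Proposition \ref{block} c). For $m=3,4$ this gives $2\alpha\ge2>1=b$. For $m\ge5$ it gives $2\alpha>\frac{4m}3-4>\frac{m-1}2\ge b$. Therefore $\psi=0$.
\end{proof}

\section{Surfaces}\label{sect_surf}

\begin{proposition}\label{surfaces}
For every $m\ge4$ there is an extremal polynomial in three variables.
\end{proposition}

\begin{proof}
Let $m=6$ or $m\ge8$. We apply Lemma \ref{suspension} with $r=1$, so that $\Gamma=B$. Condition (i) is Proposition \ref{block} d). Condition (ii) follows from Proposition \ref{block} c), because $\lfloor\frac{m-1}2\rfloor\le\frac{2m}3-2$ for these values of $m$.

\smallskip

The cases $m=4,5$ are known. By \cite[Proposition 2.6]{CG}, which rests on a result of Dimca, for $m\le5$ the nodes of a general member of any component of $V^3_{m,\delta}$ impose independent conditions on forms of degree $m-1$. The varieties $V^3_{4,16}$ and $V^3_{5,31}$ contain the surfaces of Kummer and Togliatti \cite{Togliatti}, and $\sigma(3,4)=16$, $\sigma(3,5)=31$. It remains to choose an affine chart that contains the nodes.

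\smallskip

The case $m=7$ is Proposition \ref{septic}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{Theorem1} and \ref{Theorem2}]
Propositions \ref{even}, \ref{odd} and \ref{surfaces} provide an extremal polynomial for all $n,m\ge3$ with $(n,m)\ne(3,3)$. Part (1) of Theorem \ref{Theorem1} and the existence statement in Theorem \ref{Theorem2} now follow from Remark \ref{subset} and Proposition \ref{lower}.

\smallskip

For $\delta>\sigma(n,m)$, the closure of $V^n_{d,\delta}$ meets $T^n_{d,m}$ in a proper closed subset by Proposition \ref{upper}. Only finitely many of the varieties $V^n_{d,\delta}$ are nonempty, which gives part (2) of Theorem \ref{Theorem1}.

\smallskip

Finally, the hypersurfaces $F(\varepsilon x_0,x_1,\ldots,x_n)=0$ with $\varepsilon\ne0$ are projectively equivalent, and as $\varepsilon\to0$ they tend to the cone over the section $x_0=0$. So if a general hypersurface of degree $m$ in $\PP^{n-1}$ is a section of a member of $V^n_{m,\delta}$, then the closure of $V^n_{m,\delta}$ contains the variety of cones $T^n_{m,m}$. In this case $\delta\le\sigma(n,m)$ by Proposition \ref{upper}.
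\end{proof}

\begin{remark}
Part (2) of Theorem \ref{Theorem1} does not extend to all ordinary multiple points. The cone over a smooth plane section of Barth's sextic has $\delta_X\ge65>\sigma(3,6)$. For $n\ge4$ and large $m$, the examples with $\delta_X\ge\lfloor\frac m2\rfloor^n$ from \cite{Kl} also exceed $\sigma(n,m)\sim m^n/n!$. Thus in these cases $\delta_X$ is not determined by the degree of $X$ and the topological type of its singular point.
\end{remark}

\appendix

\section{Septic surfaces}

Let $m=7$, so that $\tau=1$. In this case $B$ lies on a cubic curve and condition (ii) of Lemma \ref{suspension} fails. We make up for this by using the third critical value of $G$.

\medskip

By a theorem of Davis \cite{Davis}, every strictly alternating sequence of $m-1$ real numbers is the sequence of critical values of a real polynomial of degree $m$ with distinct real critical points. Let $h(z)$ be a real polynomial of degree $7$ with critical points $y_1<\ldots<y_6$ and critical values $0,1,0,1,-8,0$. Then
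$$
\Sigma=(A\times\{y_1,y_3,y_6\})\cup(B\times\{y_2,y_4\})\cup(B_1\times\{y_5\})
$$
consists of nodes of $G+h$.

\medskip

For $0<i<j$, let $s_{ij}=\det(1,t^i,t^j)/\det(1,t,t^2)$, where the rows correspond to $t=t_1,t_2,t_3$. This Schur polynomial has degree at most $j-2$ in $u,v$ by the dual Jacobi--Trudi formula. The $s_{ij}$ are linearly independent, so those with $j\le k+2$ form a basis of $P_k$. We have $s_{12}=1$, $s_{13}=u$, $s_{23}=v$ and $s_{1j}=[t^j]$. Replacing the first column by $\omega^{-1}t^7$, we see that $s_{j-i,7-i}=\omega s_{ij}$ on $B_\omega$ for $j\le6$. These relations are listed in Table \ref{relations}.

\renewcommand{\arraystretch}{1.25}
\begin{table}[h]
\begin{tabular}{|c||c|c|c|c|c|}\hline
$s$ & $s_{12}$ & $s_{13}$ & $s_{23}$ & $s_{14}$ & $s_{24}$\\ \hline
$\omega s$ & $s_{16}$ & $s_{26}$ & $s_{15}$ & $s_{36}$ & $s_{25}$\\ \hline
$\omega^2s$ & $s_{56}$ & $s_{45}$ & $s_{46}$ & $s_{34}$ & $s_{35}$\\ \hline
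\end{tabular}
\medskip
\caption{Schur polynomials restricted to $B_\omega$}\label{relations}
\end{table}

\begin{claim}\label{five}
For each cube root of unity $\omega$, the five functions in the first row of Table \ref{relations} are linearly independent on $B_\omega$.
\end{claim}

\begin{proof}
A relation would give a combination of the five numerators that vanishes on $\TT_\omega$. The five subsets $\{0,i,j\}$ of $\Z/7\Z$ are not translates of one another, and none is fixed by a nonzero translation. Hence the $30$ monomials in the numerators define distinct characters of the group $H$ from the proof of Claim \ref{claimC}. They are therefore independent on $\TT_\omega$.
\end{proof}

\begin{proposition}\label{septic}
The polynomial $G+h$ is extremal.
\end{proposition}

\begin{proof}
Put $q=(z-y_1)(z-y_3)(z-y_6)$. By Claim \ref{division}, each $\varphi\in I_6(\Sigma)$ has the form $w+q\psi$ with $w\in I_6(A)$ and $\deg\psi\le3$. It is enough to show that the $\varphi$ for which $z^3$ does not occur in $\psi$ form a space of dimension at most $3$.

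\smallskip

Let $L(z)$ be the polynomial of degree at most one that agrees with $1/q$ at $y_2$ and $y_4$. We have $q(y_2)>0$, $q(y_4)<0$ and $q(y_5)<0$. So $L$ is strictly decreasing and $\rho=q(y_5)L(y_5)>0$. We can write
$$
\psi=K-L(z)f+(z-y_2)(z-y_4)g
$$
with polynomials $K\in P_3$, $f\in P_2$ and $g\in P_1$ in $u,v$. At $z=y_2$ and $z=y_4$ we get $w-f+q(z)K=0$ on $B$. Since $q(y_2)\ne q(y_4)$, this means that $f=w$ and $K=0$ on $B$.

\smallskip

Let $Q=\sum a_jt^j$ correspond to $w$. By \eqref{restriction} and Table \ref{relations},
\begin{equation}\label{w7}
w=(1+\omega)^2\big((a_2+\omega a_6)s_{12}+a_3s_{13}+\omega a_5s_{23}+a_4s_{14}\big)\quad\text{on }B_\omega.
\end{equation}
We expand $f$ and $K$ in the $s_{ij}$ with $j\le4$ and $j\le5$ respectively, and compare coefficients by means of Claim \ref{five}. An expression $c_0+c_1\omega+c_2\omega^2$ vanishes for both primitive $\omega$ only when $c_0=c_1=c_2$. This gives
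$$
a_3=a_5=0,\quad a_6=a_2,\quad f=-a_2-a_4(s_{14}+s_{34}),\quad K=c\,(s_{24}+s_{25}+s_{35})
$$
for some $c\in\C$. Vanishing of $\varphi$ on $B_1\times\{y_5\}$ means that
$$
w-\rho f+q(y_5)K+q(y_5)(y_5-y_2)(y_5-y_4)g=0\quad\text{on }B_1.
$$
By \eqref{w7} and Table \ref{relations} with $\omega=1$, the coefficients of $s_{14}$ and $s_{24}$ in this relation are $(4+2\rho)a_4$ and $3c\,q(y_5)$. Hence $a_4=c=0$, and the other three coefficients determine $g$. So $\varphi$ is determined by $a_0$, $a_1$ and $a_2$.
\end{proof}

\section{The first values of $\delta_X$}

Table \ref{values} lists $\delta_X$ for a general $X\in T^n_{d,m}$. It does not depend on $d\ge m$. The exceptional entry marked with $*$ is from \cite[Corollary 3.6]{CG}.

\begin{table}[h]
\begin{tabular}{|c||c|c|c|c|c|}\hline
 & $m=3$ & $m=4$ & $m=5$ & $m=6$ & $m=7$\\ \hline\hline
$n=3$ & $4^*$ & $16$ & $31$ & $52$ & $80$\\ \hline
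$n=4$ & $10$ & $30$ & $65$ & $121$ & $205$\\ \hline
$n=5$ & $15$ & $50$ & $120$ & $246$ & $456$\\ \hline
$n=6$ & $21$ & $77$ & $203$ & $455$ & $917$\\ \hline
\end{tabular}
\medskip
\caption{The number of nodes absorbed by a general $m$-fold point in $\PP^n$}\label{values}
\end{table}

\end{document}
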